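\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref,lmodern}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\allowdisplaybreaks

\begin{document}

\title{Quantum Tomography with Pauli Measurements:\\ Rank-adaptation below the $3^n$ Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of an $n$-qubit state of rank $r$ from $N$ Pauli
measurements. For low-rank states, the minimax rate for the squared Frobenius
error was known to lie between $r2^n/N$ and $r3^n/N$. We improve both bounds by
exponential factors. An explicit rank-adaptive estimator reaches
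$r(21/8)^n/N$, up to a logarithm. For $r\geq 2$ and large $N$, no estimator
does better than $r(5/2)^n/N$. The base $5/2$ is exact for every fixed rank
$r\geq2$ when the non-zero eigenvalues are bounded away from zero. Pure states
are exponentially easier: their rate is $2^n/N$, up to logarithmic factors.
\end{abstract}

\section{Introduction}

Quantum state tomography estimates the density matrix $\rho^0$ of a system from
measurements on independent copies of it. For $n$ qubits, the standard
experiment measures one of the three Pauli observables on each qubit. The
states of interest often have a small rank $r$. A basic question is thus how
the error $\|\hat\rho-\rho^0\|_F^2$ depends on $n$, on $r$ and on the number
$N$ of copies.

The inversion estimator has an error of order $5^n/N$, whatever the rank.
Rank penalization gives $r4^n/N$~\cite{ABHMM}, and spectral thresholding gives
$r3^n/N$~\cite{BGK}. The latter paper first announced $r2^n/N$, a claim
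withdrawn in its corrigendum, and it proves a lower bound of that order. Mai
and Alquier~\cite{MA} obtained the rate $r3^n/N$, up to a logarithm, for a
pseudo-Bayesian estimator. They singled out the minimax lower bound as the main
open question. The same rate was later proved for projected least
squares~\cite{GKKT} and for another prior~\cite{Adel}.

More recent progress concerns the two extreme ranks. For arbitrary states,
$10^n/\delta^2$ copies suffice for an accuracy $\delta$ in trace
norm~\cite{Yu}, and this is optimal up to a factor $\sqrt n$~\cite{ADLY}. For
pure states, Grewal, Gupta, He, Sen and Singhal~\cite{GGHSS} reach the rate
$2^n/N$ up to logarithmic factors, with a specially chosen list of Pauli
settings. To our knowledge, $r3^n/N$ has remained the best upper bound for
low-rank mixed states, and also for pure states when all the settings are used
equally often.

In this paper, we work with all the settings used equally often, as
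in~\cite{MA}, or drawn uniformly at random. We prove the following.
\begin{itemize}
\item For every rank, one estimator, which does not know $r$, reaches
$nr(21/8)^n/N$ (Theorem~\ref{th:upper}).
\item For every $r\geq2$ and large $N$, the error is at least of order
$r(5/2)^n/N$, for any list of Pauli settings fixed in advance
(Theorem~\ref{th:lower}). So the rate $r2^n/N$ is false, and the result
of~\cite{GGHSS} does not extend to rank two.
\item For a fixed rank, the rate $(5/2+o(1))^n/N$ is reached, unless $\rho^0$
has an eigenvalue in a window near $N^{-1/2}$ (Theorem~\ref{th:fixed}).
\item Pure states can be estimated at the rate $2^n/N$, and states of any fixed
rank at the rate $(2^n/N)^{1/2}$, up to logarithmic factors
(Theorem~\ref{th:pure}).
\end{itemize}
For general $r$, the exponential gap between the two bounds drops from $1.5^n$
to $1.05^n$. We do not close it completely.

Section~\ref{s:prelim} fixes the model. Section~\ref{s:est} defines the main
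estimator, Section~\ref{s:main} states the results and Section~\ref{s:disc}
discusses what remains open. The proofs are gathered in
Appendix~\ref{s:proofs}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notations}

Put $d=2^n$. A state is a positive semidefinite $d\times d$ matrix with trace
one, and $\mathcal S_r$ is the set of states of rank at most $r$. We write
$\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and
trace norms, and $\preceq$ for the semidefinite order. Projectors are
orthogonal, and $\Pi^\perp=I-\Pi$. The letter $C$ denotes a constant that may
change from line to line. It is absolute unless it carries indices.

A \emph{record} $\xi=(\mathbf a,\mathbf s)$ consists of a setting
$\mathbf a\in\{x,y,z\}^n$ and an outcome $\mathbf s\in\{-1,1\}^n$. Its
projector is
\[
P_\xi=\bigotimes_{i=1}^n\frac{I+s_i\sigma_{a_i}}2=e_\xi e_\xi^\dagger ,
\]
where $\sigma_x,\sigma_y,\sigma_z$ are the Pauli matrices and $e_\xi$ is a unit
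product vector. In the setting $\mathbf a$, the outcome $\mathbf s$ has
probability $\Tr(\rho^0P_\xi)$. For $b\in\{I,x,y,z\}^n$ we put
$\sigma_b=\bigotimes_i\sigma_{b_i}$, with $\sigma_I=I$, and
$|b|=\#\{i:b_i\neq I\}$.

In the \emph{complete design} of~\cite{MA}, each setting is used $m$ times and
$N=m3^n$. In the \emph{random design}, the $N$ settings are independent and
uniform. We state the upper bounds for the random design. They carry over to
the complete design by the following lemma.

\begin{lemma}\label{l:design}
If $m\geq6\log(3^n/\epsilon)$, one can extract from the complete design a
sample that coincides, with probability at least $1-\epsilon$, with a sample of
size $\lfloor N/2\rfloor$ from the random design.
\end{lemma}
\begin{proof}
Draw $\lfloor N/2\rfloor$ uniform settings, and answer each with the next
unused outcome for that setting. By Chernoff's bound, a given setting is drawn
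more than $m$ times with probability at most $e^{-m/6}$.
\end{proof}

For a fixed $\epsilon$, this only excludes $m=\mathcal O(n)$, where the bound
of~\cite{MA} is at least of order one.

For a function $f$ of the record and a matrix $\Delta$, we put
\[
\E_\Delta f=3^{-n}\sum_\xi\Tr(\Delta P_\xi)f(\xi).
\]
If $\Delta$ is a state, this is the expectation in the random design. Split a
record as $(\xi,\xi')$, where $\xi$ concerns the first qubit, and let
$\Delta_\xi=(e_\xi^\dagger\otimes I)\Delta(e_\xi\otimes I)$. Then
\begin{equation}\label{tower}
\E_\Delta f=\frac13\sum_\xi\E_{\Delta_\xi}f(\xi,\cdot).
\end{equation}

\subsection{The inversion estimator}

The inversion estimator is the empirical mean of
\[
f_0(\xi)=\bigotimes_{i=1}^n\frac{I+3s_i\sigma_{a_i}}2 .
\]
One has $\E_\Delta f_0=\Delta$ and $\|f_0\|=2^n$. The rate in~\cite{GKKT} comes
from the bound $\|\E_\rho f_0^2\|\leq3^n$, which is an equality at pure product
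states.

However, $f_0$ is not the only function with $\E_\Delta f=\Delta$ for all
$\Delta$. Such functions are called dual frames, and a good choice of dual
frame is known to reduce variances~\cite{DP,Innocenti,Fischer}. We will use a
dual frame that changes with the data.

\section{Inversion with adaptive dual frames}\label{s:est}

\subsection{A family of dual frames}

To each state $\omega$ we attach a dual frame $f_\omega$. Here $\omega$ is not
a guess of $\rho^0$. It tells in which directions the variance should be small.

\begin{definition}\label{d:frame}
For $n=0$, put $f_\omega=1$. For $n\geq1$, let $\omega_1$ be the reduced state
of $\omega$ on the first qubit, and $\tau_a=\Tr(\omega_1\sigma_a)/2$ for
$a\in\{x,y,z\}$. For a record $\xi=(a,s)$ of the first qubit, put
\[
M_\xi=\frac12\Big(I+\sum_{a'}\tau_{a'}\sigma_{a'}+3(s-\tau_a)\sigma_a\Big),
\qquad
\omega^\xi=\frac{\Tr_1[(M_\xi\otimes I)\,\omega\,(M_\xi\otimes I)]}
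{\Tr(\omega_1M_\xi^2)},
\]
where $\Tr_1$ is the partial trace over the first qubit. Then
\[
f_\omega(\xi,\xi')=M_\xi\otimes f_{\omega^\xi}(\xi').
\]
\end{definition}

The choice $\omega=I/d$ gives back $f_0$.

\begin{lemma}\label{l:frame}
For all states $\omega,\rho$ and every matrix $\Delta$,
\[
\E_\Delta f_\omega=\Delta,\qquad \|f_\omega\|\leq(5/2)^n,\qquad
\E_\rho\Tr(\omega f_\omega^2)\leq(21/8)^n .
\]
\end{lemma}

\subsection{Definition of the estimator}

Lemma~\ref{l:frame} controls the variance along one $\omega$ at a time. To
control all directions, we update $\omega$ by matrix exponential
weights~\cite{TRW}.

\begin{definition}\label{d:est}
Let $\xi_1,\dots,\xi_N$ be the records. Put $Q_0=0$ and, for $t=1,\dots,N$,
\[
\omega_t=\frac{\exp[(4/25)^nQ_{t-1}]}{\Tr\exp[(4/25)^nQ_{t-1}]},\qquad
F_t=f_{\omega_t}(\xi_t),\qquad Q_t=Q_{t-1}+F_t^2 .
\]
The estimator $\hat\rho$ is the state closest to
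$\bar\rho=\frac1N\sum_tF_t$ in Frobenius norm.
\end{definition}

\begin{remark}
Only the processing of the data is sequential: the measurements are not
adaptive. There is no tuning parameter, and each observation costs a number of
operations polynomial in $d$. The final projection is that of~\cite{GKKT}.
\end{remark}

\section{Statistical analysis}\label{s:main}

\subsection{Arbitrary rank}

\begin{theorem}\label{th:upper}
In the random design, for every state $\rho^0$ and every $\epsilon\in(0,1)$,
with probability at least $1-\epsilon$,
\[
\|\hat\rho-\rho^0\|_F^2\leq43\,
\frac{(21/8)^n\operatorname{rank}(\rho^0)\log(3d/\epsilon)}{N}.
\]
\end{theorem}

\begin{remark}
By Lemma~\ref{l:design}, the same bound holds in the complete design with
$m\geq6\log(3^n/\epsilon)$, with probability $1-2\epsilon$ and with $129$ in
place of $43$. At a fixed confidence level, this improves Theorem~1
of~\cite{MA} and the bound of~\cite{GKKT} by a factor of order $(8/7)^n$.
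\end{remark}

The next theorem is the lower bound.

\begin{theorem}\label{th:lower}
Let $2\leq r\leq d$ and $N\geq r^35^n$. Consider any list of $N$ settings,
fixed in advance or drawn independently of the outcomes. For every estimator
$\tilde\rho$ there is $\rho^0\in\mathcal S_r$, whose non-zero eigenvalues are
all at least $1/(2r)$, such that with probability at least $1/4$,
\[
\|\tilde\rho-\rho^0\|_F^2\geq10^{-6}\,\frac{r(5/2)^n}{N}.
\]
\end{theorem}

\begin{remark}
For $r=d$ this is $5^n/N$, the rate of the inversion estimator. The proof
perturbs along Pauli matrices on about $\log_2r$ qubits, as in~\cite{ADLY}, and
around a pure product state on the others. A fixed second component hides the
outcomes that this product state makes nearly impossible. This is where
$r\geq2$ is used.
\end{remark}

\subsection{Fixed rank}

For a fixed rank, a two-step estimator reaches the base $5/2$.

\begin{theorem}\label{th:fixed}
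Fix $r\geq1$ and $\eta>0$. In the random design there is an estimator
$\check\rho$ with the following property. If $\rho^0\in\mathcal S_r$ has no
eigenvalue in the open interval $(N^{-1/2},\,7^{n/2}N^{-1/2})$, then for every
$\epsilon\in(0,1)$, with probability at least $1-\epsilon$,
\[
\|\check\rho-\rho^0\|_F^2\leq C_{r,\eta}\frac{(5/2+\eta)^n}{\epsilon N}.
\]
\end{theorem}

Any given state satisfies the condition once $N$ is large enough. Call
\emph{minimax rate} over a class the infimum of the $\delta$ such that some
estimator has $\|\tilde\rho-\rho^0\|_F^2\leq\delta$ with probability at least
$4/5$, for each $\rho^0$ in the class. Theorems~\ref{th:lower}
and~\ref{th:fixed} and Lemma~\ref{l:design} give the following.

\begin{corollary}
Fix $r\geq2$. Consider the states of $\mathcal S_r$ whose non-zero eigenvalues
are at least $1/(2r)$. In both designs, the minimax rate over this class is
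\[
\frac{(5/2+o(1))^n}{N}
\]
as $n\to\infty$, uniformly in $N\geq12r^37^n$.
\end{corollary}

\subsection{Pure states and small samples}

\begin{theorem}\label{th:pure}
In the random design, for each $r$ there is an estimator $\tilde\rho_r$ such
that the following holds for every $\rho^0\in\mathcal S_r$ and
$\epsilon\in(0,1)$, with probability at least $1-\epsilon$.
\begin{itemize}
\item[(a)] If $r=1$, then
$\displaystyle\|\tilde\rho_1-\rho^0\|_F^2\leq Cn^4\,\frac{2^n\log(2N/\epsilon)}N$.
\item[(b)] For any $r$,
$\displaystyle\|\tilde\rho_r-\rho^0\|_F^2\leq
Cn^2\left(\frac{r^32^n\log(2N/\epsilon)}N\right)^{1/2}$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) matches the lower bound of~\cite{BGK} up to logarithmic factors. What
is new with respect to~\cite{GGHSS} is that the uniform design suffices. Part
(b) shows that $2^n\mathrm{poly}(n,r)$ copies give any constant accuracy, in
Frobenius norm and, by~\eqref{onenorm} below, in trace norm. The previous bound
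in trace norm was of order $nr^23^n$~\cite{GKKT}.
\end{remark}

\begin{remark}
The idea of conditioning on the outcomes of the first qubits, and of releasing
one qubit at a time, is taken from~\cite{GGHSS}. The operators $H_k$ in our
proof are close to those used for state certification in~\cite{HPS}. The
estimators of Theorems~\ref{th:fixed} and~\ref{th:pure} use the value of $r$,
and we do not claim that they can be computed efficiently.
\end{remark}

\section{Discussion and conclusion}\label{s:disc}

Up to logarithmic factors, the minimax rate over $\mathcal S_1$ is $2^n/N$. For
$r\geq2$ and large $N$, the minimax rate over $\mathcal S_r$ lies between
$r(5/2)^n/N$ and $r(21/8)^n/N$. Passing from rank one to rank two therefore has
an exponential cost.

We conjecture that $r(5/2)^n/N$ is the minimax rate for all $2\leq r\leq d$ and
large $N$, up to a factor polynomial in $n$. It is so when $d/r$ is polynomial
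in $n$, and Theorem~\ref{th:fixed} confirms the base $5/2$ at the other end of
the range. We have not proved the conjecture. Two cases are missing: ranks that
grow with $n$, and eigenvalues in the window of Theorem~\ref{th:fixed}. We also
do not know whether the pseudo-posterior means of~\cite{MA} satisfy the
improved bounds, nor what can be gained by choosing the settings adaptively.

\appendix
\section{Proofs}\label{s:proofs}

We use three standard facts.
\begin{itemize}
\item (Golden--Thompson.) $\Tr e^{A+B}\leq\Tr(e^Ae^B)$ for Hermitian $A,B$.
\item (Lieb's theorem, see~\cite{Tropp}.) For a fixed Hermitian $A$ and a
bounded random Hermitian $Y$, $\E\Tr e^{A+Y}\leq\Tr\exp(A+\log\E e^Y)$.
\item (Bernstein.) If $|Y|\leq b$ and $\E Y^2\leq v$, the mean of $N$
independent copies of $Y$ is within $\sqrt{2vL/N}+2bL/N$ of $\E Y$ with
probability at least $1-2e^{-L}$.
\end{itemize}

\subsection{Proof of Lemma~\ref{l:frame}}

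Write $M_\xi=(I+\sum_{a'}v_{a'}\sigma_{a'})/2$, where $v$ is obtained from
$\tau$ by adding $3(s-\tau_a)$ to the coordinate $a$. We have $|\tau|\leq1/2$
and
\[
|v|^2=9+|\tau|^2-12s\tau_a+3\tau_a^2\leq16,\qquad
\tau\cdot v=|\tau|^2+3s\tau_a-3\tau_a^2 .
\]
Hence $\|M_\xi\|\leq5/2$, which gives the second claim. Moreover
\[
\Tr(\omega_1M_\xi^2)=\frac{1+|v|^2}4+\tau\cdot v
=\frac52+\frac54|\tau|^2-\frac94\tau_a^2=:c_a>0 .
\]
This does not depend on $s$, and
$\frac13\sum_ac_a=\frac52+\frac12|\tau|^2\leq\frac{21}8$.

For a $2\times2$ matrix $D$, put $D_0=\Tr D$ and $D_a=\Tr(D\sigma_a)$. Then
\[
\frac13\sum_\xi\Tr(DP_\xi)M_\xi
=\frac12\Big(D_0I+\sum_a\big[\tau_aD_0+(D_a-\tau_aD_0)\big]\sigma_a\Big)=D .
\]
By~\eqref{tower}, induction and linearity,
$\E_\Delta f_\omega=\frac13\sum_\xi M_\xi\otimes\Delta_\xi=\Delta$.

Finally, $\Tr[\omega f_\omega(\xi,\xi')^2]=
c_a\Tr[\omega^\xi f_{\omega^\xi}(\xi')^2]$. Each $\rho_\xi$ is positive
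semidefinite, and $\sum_s\Tr\rho_{(a,s)}=1$. By~\eqref{tower} and induction,
\[
\E_\rho\Tr(\omega f_\omega^2)\leq\frac13\sum_{a,s}c_a\Tr(\rho_{(a,s)})
\Big(\frac{21}8\Big)^{n-1}\leq\Big(\frac{21}8\Big)^n. \qquad\qed
\]

\subsection{Proof of Theorem~\ref{th:upper}}

Put $K=(21/8)^n$, $B=(5/2)^n$, $L=\log(3d/\epsilon)$ and
$r=\operatorname{rank}(\rho^0)$. Two states are at squared distance at most
$2$, so we may assume $N\geq4KL$.

\emph{The quadratic variation.} We have $e^y\leq1+2y$ on $[0,1]$ and
$F_t^2\preceq B^2I$. By Golden--Thompson,
\[
\Tr e^{Q_t/B^2}\leq\big(1+2B^{-2}\Tr(\omega_tF_t^2)\big)\Tr e^{Q_{t-1}/B^2}.
\]
As $\omega_t$ only depends on the past, Lemma~\ref{l:frame} gives
$\E\Tr e^{Q_N/B^2}\leq de^{2KN/B^2}$. By Markov's inequality and $B\leq K$,
with probability at least $1-\epsilon/3$,
\begin{equation}\label{qv}
\|Q_N\|\leq2KN+B^2L\leq\tfrac94KN .
\end{equation}

\emph{The deviation.} Let $|\theta|\leq1/(2B)$. Since $e^{y-y^2}\leq1+y$ for
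$|y|\leq1/2$, the conditional expectation of $\exp(\theta F_t-\theta^2F_t^2)$
given the past is $\preceq I+\theta\rho^0$. The logarithm is operator monotone,
and $\log(I+\theta\rho^0)\preceq\theta\rho^0$. By Lieb's theorem,
\[
\Tr\exp\Big(\theta\sum_{j\leq t}(F_j-\rho^0)-\theta^2Q_t\Big)
\]
is a supermartingale in $t$, starting at $d$. Apply Markov's inequality for the
two values $\theta=\pm\sqrt{L/(KN)}$, which are allowed because $N\geq4KL$.
With probability at least $1-2\epsilon/3$,
\[
N\|\bar\rho-\rho^0\|\leq|\theta|\,\|Q_N\|+L/|\theta| .
\]
Together with~\eqref{qv}, this gives
$\|\bar\rho-\rho^0\|\leq\frac{13}4\sqrt{KL/N}$.

\emph{The projection.} The matrix $D=\hat\rho-\rho^0$ has trace zero and at
most $r$ negative eigenvalues. Hence
\begin{equation}\label{onenorm}
\|D\|_1\leq2\sqrt r\,\|D\|_F .
\end{equation}
The set of states is convex, so
\[
\|D\|_F^2\leq\Tr[D(\bar\rho-\rho^0)]\leq2\sqrt r\,\|D\|_F\|\bar\rho-\rho^0\|.
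\]
Thus $\|D\|_F^2\leq4r(13/4)^2KL/N\leq43\,rKL/N$. \qed

\subsection{Proof of Theorem~\ref{th:lower}}

We use Assouad's method. Let $k\geq0$ satisfy $2^{k+1}\leq r<2^{k+2}$, and put
$\ell=n-k\geq1$ and $c=1/5000$. The hypothesis implies $N\geq30^k5^\ell$. Let
$|0\rangle,|1\rangle$ be the eigenvectors of $\sigma_z$ for $+1$ and $-1$.

\emph{The family of states.} Let $j=(b,w)$ range over
$\{I,x,y,z\}^k\times(\{0,1\}^\ell\setminus\{0\})$, and let $|w|$ be the number
of ones in $w$. Define the $d\times2^k$ matrices
$A_0=I\otimes|0\cdots0\rangle$ and $A_j=\sigma_b\otimes|w\rangle$. They are
orthogonal, with squared Frobenius norm $2^k$. For signs
$\theta=(\theta_j)_j$, put
\[
\delta_j^2=\frac cN\,3^{|b|}\Big(\frac32\Big)^{|w|},\qquad
Z_\theta=\sum_j\theta_j\delta_jA_j,\qquad W_\theta=A_0+Z_\theta,\qquad
\kappa=1+\sum_j\delta_j^2 .
\]
Then
\begin{equation}\label{sumdelta}
\sum_j\delta_j^2=\frac cN10^k\big[(5/2)^\ell-1\big],
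\end{equation}
so $\|Z_\theta\|_F^2\leq c$ and $\kappa\leq1+c$. Let $\mu_1$ be a one-qubit
unit vector with Bloch vector $(1,1,-1)/\sqrt3$, and
$\mu=\mu_1^{\otimes\ell}$. In each setting, the two outcomes for $\mu_1$ have
probabilities $\pi_\pm=(1\pm1/\sqrt3)/2$, and
$|\langle0|\mu_1\rangle|^2=\pi_-$. Define the state
\[
\rho_\theta=2^{-k-1}\big(\kappa^{-1}W_\theta W_\theta^\dagger
+I\otimes\mu\mu^\dagger\big).
\]
It equals $2^{-k-1}YY^\dagger$ with $Y=[\kappa^{-1/2}W_\theta,\ I\otimes\mu]$,
so its rank is at most $r$. The squared singular values of
$[A_0,\ I\otimes\mu]$ are $1\pm\pi_-^{\ell/2}\geq0.54$, and $Y$ is within
$\sqrt c+c<0.015$ of this matrix in operator norm. So the singular values of
$Y$ exceed $2^{-1/2}$. The non-zero eigenvalues of $\rho_\theta$ are thus at
least $2^{-k-2}\geq1/(2r)$.

\emph{Changing one sign.} Fix $j=(b,w)$. Let $\theta'$ be $\theta$ with
$\theta_j$ flipped, and $Z'=Z_\theta-\theta_j\delta_jA_j$. Consider a record
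with vector $e=e'\otimes e''$, where $e''$ concerns the last $\ell$ qubits. Let
$p_\theta=e^\dagger\rho_\theta e$.

The number $e^\dagger A_jA_0^\dagger e$ vanishes unless $a_i=b_i$ whenever
$b_i\neq I$, and $a_{k+i}\neq z$ whenever $w_i=1$. Let $J(\mathbf a)$ be the
indicator of this condition. Its mean over uniform settings is
$3^{-|b|}(2/3)^{|w|}$. We have $\|A_j^\dagger e\|=|\langle w|e''\rangle|$ and
$A_0=W_\theta-Z_\theta$, so
\begin{align*}
|p_\theta-p_{\theta'}|
&\leq2^{1-k}\delta_j\,|e^\dagger A_j(A_0+Z')^\dagger e|\\
&\leq2^{1-k}\delta_j|\langle w|e''\rangle|
\big(J(\mathbf a)\|W_\theta^\dagger e\|+\|Z_\theta^\dagger e\|
+\|Z'^\dagger e\|\big).
\end{align*}
Also $2^{k+1}p_\theta$ is at least $\kappa^{-1}\|W_\theta^\dagger e\|^2$, and
at least $|\mu^\dagger e''|^2>0$. Hence the $\chi^2$ divergence in the setting
$\mathbf a$ satisfies
\[
\chi^2(\mathbf a):=\sum_{\mathbf s}\frac{(p_\theta-p_{\theta'})^2}{p_\theta}
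\leq\frac{24\delta_j^2}{2^k}\sum_{\mathbf s}|\langle w|e''\rangle|^2
\Big(\kappa J(\mathbf a)+
\frac{\|Z_\theta^\dagger e\|^2+\|Z'^\dagger e\|^2}{|\mu^\dagger e''|^2}\Big).
\]
Take $\theta$ uniform. Both $\|Z_\theta^\dagger e\|^2$ and $\|Z'^\dagger e\|^2$
have mean at most
\[
\frac{c10^k}N\prod_{i=1}^\ell h(e''_i),\qquad\text{where }
h(v)=|\langle0|v\rangle|^2+\tfrac32|\langle1|v\rangle|^2 .
\]
For one qubit and $i\in\{0,1\}$, put
$\nu_i=\frac13\sum_\xi|\langle i|e_\xi\rangle|^2h(e_\xi)/|\mu_1^\dagger e_\xi|^2$.
Since $1/\pi_++1/\pi_-=6$,
\[
\nu_0=\frac52+\frac1{3\pi_-}\leq5,\qquad
\nu_1=\frac52+\frac1{2\pi_+}\leq\frac{10}3 .
\]
Averaging over $\theta$ and over a uniform $\mathbf a$, we get
\begin{equation}\label{chi}
\E\chi^2(\mathbf a)\leq24\delta_j^2\Big(\frac23\Big)^{|w|}
\Big(\kappa3^{-|b|}+\frac{2c\,10^k5^\ell}N\Big)
\leq\frac{24c(\kappa+2c)}N\leq\frac{25c}N .
\end{equation}

\emph{Arbitrary settings.} Let $\Gamma_1$ be a one-qubit unitary that permutes
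$\sigma_x,\sigma_y,\sigma_z$ cyclically by conjugation. Let $\Gamma$ be a
tensor product of independent uniform elements of
$\{I,\Gamma_1,\Gamma_1^2\}$. We take
$\rho^0=\Gamma\rho_\theta\Gamma^\dagger$ and reveal $\Gamma$ to the
statistician. Measuring $\rho^0$ in any given setting amounts to measuring
$\rho_\theta$ in a uniform setting.

The Kullback--Leibler divergence is additive over the $N$ observations and is
bounded by $\chi^2$. By~\eqref{chi}, Pinsker's inequality and Jensen's
inequality, the total variation distance between the laws of the data under
$\theta$ and $\theta'$ is on average at most $\sqrt{25c/2}=0.05$. So any guess
of $\theta_j$ is wrong with probability at least $0.475$.

\emph{Conclusion.} The matrices
$B_j=2^{-(k+1)/2}(A_jA_0^\dagger+A_0A_j^\dagger)$ are orthonormal. We have
$\Tr(B_j\rho_\theta)=\theta_j\lambda_j+c_j$, where
$\lambda_j=2^{-(k+1)/2}\delta_j/\kappa$ and $c_j$ does not depend on $\theta$.
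Let $\hat\theta_j$ be the sign for which $\hat\theta_j\lambda_j+c_j$ is closest
to $\Tr(B_j\Gamma^\dagger\tilde\rho\Gamma)$. Then
\[
\|\tilde\rho-\rho^0\|_F^2\geq\sum_j\lambda_j^2\mathbf1\{\hat\theta_j\neq\theta_j\}
=:V\sum_j\lambda_j^2 .
\]
Here $0\leq V\leq1$ and $\E V\geq0.475$, so $\mathbb P(V\geq1/4)\geq0.3$.
By~\eqref{sumdelta} and $2^k>r/4$, we have
$\sum_j\lambda_j^2\geq0.07c\,r(5/2)^n/N$. The claimed bound thus holds on
average over $(\theta,\Gamma)$, hence for some value of $(\theta,\Gamma)$. \qed

\subsection{Preliminary lemmas for the proof of Theorem~\ref{th:fixed}}

The first lemma is a variant of the second moment computation
in~\cite{HKP}.

\begin{lemma}\label{l:second}
For every $n$-qubit state $\rho$ and every complex matrix $O$,
\[
\E_\rho|\Tr(Of_0)|^2\leq2^n\|O\|_F^2 .
\]
\end{lemma}
\begin{proof}
Write $O=\sum_bo_b\sigma_b$. Then $\Tr(Of_0)=\sum_bo_b3^{|b|}\chi_b$, where
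$\chi_b=\prod_{i:b_i\neq I}s_i\mathbf1\{a_i=b_i\}$. The modulus $|\chi_b|$ only
depends on the setting, and
\[
3^{|b|+|b'|}\E|\chi_b\chi_{b'}|=(A^{\otimes n})_{bb'},\qquad
A=\begin{pmatrix}1&1&1&1\\1&3&0&0\\1&0&3&0\\1&0&0&3\end{pmatrix}.
\]
The rows of $A$ sum to $4$, so $\|A\|=4$. The second moment is thus at most
$4^n\sum_b|o_b|^2=2^n\|O\|_F^2$.
\end{proof}

The base $5/2$ comes from the following one-qubit inequality.

\begin{lemma}\label{l:qubit}
Let $q_\xi$ be the outcome probabilities of a one-qubit state. Let $p_\xi>0$
satisfy $p_{(a,1)}+p_{(a,-1)}=1$ for each $a$. Then
$G=\frac13\sum_\xi(q_\xi/p_\xi)P_\xi$ is positive definite, and
$\Tr G^{-1}\leq5/2$.
\end{lemma}
\begin{proof}
Write $q_{(a,s)}=(1+su_a)/2$ and $p_{(a,s)}=(1+st_a)/2$, with $|u|\leq1$ and
$|t_a|<1$. Then $G=\frac13\sum_a(\alpha_aI+\beta_a\sigma_a)$, where
\[
\alpha_a=\frac{1-u_at_a}{1-t_a^2}>0,\qquad\beta_a=\frac{u_a-t_a}{1-t_a^2}.
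\]
With $S=\sum_a\alpha_a$, the eigenvalues of $G$ are $(S\pm|\beta|)/3$. So it
suffices to show that $S^2-\frac{12}5S-|\beta|^2\geq0$. A direct computation
gives
\begin{gather*}
\alpha_a^2-\beta_a^2=\alpha_a-u_a\beta_a=\frac{1-u_a^2}{1-t_a^2}\geq1-u_a^2,\\
y_a:=\alpha_a-1+\frac{u_a^2}2
=\frac{(u_a-t_a)^2+t_a^2(1-u_a^2)}{2(1-t_a^2)}\geq0 .
\end{gather*}
Put $h_a=(1-u_a^2)/2$ and $T_a=\alpha_a-\frac12=h_a+y_a$. The first line gives
$y_a\geq u_a\beta_a-u_a^2/2$ and $\beta_a^2=T_a^2-\frac14+u_a\beta_a$.
Therefore
\[
S^2-\tfrac{12}5S-|\beta|^2=\sum_{a\neq a'}T_aT_{a'}
+\tfrac35\Big(\sum_aT_a-1\Big)-u\cdot\beta .
\]
We have $\sum_aT_a\geq\sum_ah_a\geq1$ and $\sum_{a'\neq a}h_{a'}\geq1/2$. It
remains to note that
\[
\sum_{a\neq a'}T_aT_{a'}\geq\sum_a(h_a+2y_a)\sum_{a'\neq a}h_{a'}
\geq\frac12+\sum_ay_a\geq u\cdot\beta. \qedhere
\]
\end{proof}

We also need Theorem~1 of Brand\~ao, Piani and Horodecki~\cite{BPH}. We apply
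it with $\delta=1/2$ to the channel $A\mapsto WAW^\dagger$, and state it for
the adjoint maps.

\begin{lemma}[\cite{BPH}]\label{l:bph}
Let $W:\C^{r'}\to(\C^2)^{\otimes n}$ be an isometry, with $r'\leq r$. There are
a qubit $i$, positive semidefinite matrices $E_\lambda$ with
$\sum_\lambda E_\lambda=I$, and one-qubit states $\phi_\lambda$, such that for
every projector $P$ acting on the qubit $i$,
\[
\Big\|W^\dagger PW-\sum_\lambda\Tr(\phi_\lambda P)E_\lambda\Big\|
\leq Cr^2\Big(\frac{\log r}n\Big)^{1/3}.
\]
\end{lemma}

For a projector $\Pi$, let $\mathcal T(\Pi)$ be the space of Hermitian matrices
$\Delta$ with $\Pi^\perp\Delta\Pi^\perp=0$. The next lemma shows that the
variance drops if we only require unbiasedness on $\mathcal T(\Pi)$.

\begin{lemma}\label{l:tangent}
Fix $r$ and $\eta>0$. For every $n$ and every projector $\Pi$ of rank at most
$r$, there is a matrix-valued function $f$ of the record such that
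$\E_\Delta f=\Delta$ for all $\Delta\in\mathcal T(\Pi)$, and
\[
\E_\rho\|f\|_F^2\leq C_{r,\eta}(5/2+\eta)^n\quad\text{for every state }\rho .
\]
\end{lemma}

\begin{proof}
Call $\Lambda$ \emph{admissible for $n$} if the following holds. For every
state $\rho$ and every $d\times r'$ isometry $W$ with $r'\leq r$, there is a
function $g$ such that
\[
\E_\Delta g=\Delta W\quad\text{for all }\Delta\in\mathcal T(WW^\dagger),\qquad
\E_\rho\,g^\dagger g\preceq\Lambda I .
\]
The choice $g=f_0W$ shows that $4^n$ is admissible. Take $\gamma\in(0,1/10]$
such that
\[
c_\gamma:=\frac52\cdot\frac{1+2\gamma}{1-5\gamma}\leq\frac52+\eta .
\]
Take $n_0$ such that the bound of Lemma~\ref{l:bph} is at most $\gamma^2$ for
$n\geq n_0$. We claim that, if $n\geq n_0$ and $\Lambda$ is admissible for
$n-1$, then
\begin{equation}\label{rec}
\big(\sqrt{c_\gamma\Lambda}+C_{r,\gamma}2^{n/2}\big)^2
\text{ is admissible for }n .
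\end{equation}
Fix $\rho$ and $W$, and put $\Pi=WW^\dagger$. Relabel the qubits so that
Lemma~\ref{l:bph} gives the first one. Below, $\xi$ is a record of this qubit.

\emph{Step 1: an information matrix.} Put
\[
W_\xi=(e_\xi^\dagger\otimes I)W,\qquad Q_\xi=W_\xi^\dagger W_\xi,\qquad
p_\xi=\frac{\Tr\rho_\xi+\gamma}{1+2\gamma}\geq\frac\gamma2 .
\]
On $\C^2\otimes\C^{r'}$, with a bar denoting complex conjugation, define
\[
G=\frac13\sum_\xi\frac{\bar P_\xi\otimes Q_\xi}{p_\xi},\qquad
G^\circ=\sum_\lambda G_\lambda\otimes E_\lambda,\qquad
G_\lambda=\frac13\sum_\xi\frac{\Tr(\phi_\lambda P_\xi)}{p_\xi}\bar P_\xi .
\]
By Lemma~\ref{l:qubit}, $\Tr G_\lambda^{-1}\leq5/2$. In particular
$G^\circ\succeq\frac25I$. The matrix
\[
\sum_\lambda\begin{pmatrix}G_\lambda&I\\I&G_\lambda^{-1}\end{pmatrix}
\otimes E_\lambda
\]
is positive semidefinite, so a Schur complement gives
$(G^\circ)^{-1}\preceq\sum_\lambda G_\lambda^{-1}\otimes E_\lambda$. For each
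setting, the two projectors $\bar P_\xi$ are orthogonal to each other. So
Lemma~\ref{l:bph} gives $\|G-G^\circ\|\leq2\gamma$, and
$G\succeq(1-5\gamma)G^\circ$. It follows that
\begin{equation}\label{Ginv}
\|G^{-1}\|\leq5,\qquad\Tr_{\C^2}G^{-1}\preceq\frac{5/2}{1-5\gamma}\,I .
\end{equation}

\emph{Step 2: the main term.} Split a $d\times r'$ matrix $X$ into two blocks
of rows $X_0,X_1$ according to the first qubit, and put
$\widetilde X=[X_0,\ X_1]$. Then
\[
X_\xi:=(e_\xi^\dagger\otimes I)X=\widetilde X(\bar e_\xi\otimes I),\qquad
X^\dagger X=\Tr_{\C^2}\widetilde X^\dagger\widetilde X .
\]
Any $\Delta\in\mathcal T(\Pi)$ equals $XW^\dagger+WX^\dagger$ with
$X=(I-\Pi/2)\Delta W$. Hence $\Delta_\xi=X_\xi W_\xi^\dagger+W_\xi X_\xi^\dagger$
belongs to $\mathcal T(\Pi_\xi)$, where $\Pi_\xi$ projects on the range of
$W_\xi$.

Write $W_\xi=W'_\xi D_\xi$, with $W'_\xi$ an isometry onto this range. Apply
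the induction hypothesis to $W'_\xi$ and to the state $\rho_\xi/\Tr\rho_\xi$
(to any state if $\rho_\xi=0$), and multiply the result by $D_\xi$ on the
right. If $W_\xi=0$, take the zero function. We obtain a function $g_\xi$ with
\[
\E_{\Delta_\xi}g_\xi=\Delta_\xi W_\xi=X_\xi Q_\xi+W_\xi X_\xi^\dagger W_\xi,
\qquad
\E_{\rho_\xi}g_\xi^\dagger g_\xi\preceq\Lambda\Tr(\rho_\xi)Q_\xi .
\]
Define $g_1$ by
$\widetilde g_1(\xi,\xi')=p_\xi^{-1}g_\xi(\xi')(e_\xi^{\mathsf T}\otimes I)G^{-1}$.
Since $\Tr\rho_\xi\leq(1+2\gamma)p_\xi$, formula~\eqref{tower} gives
\[
\E_\rho\,\widetilde g_1^{\,\dagger}\widetilde g_1\preceq
\Lambda G^{-1}\Big(\frac13\sum_\xi\frac{\Tr\rho_\xi}{p_\xi^2}
\bar P_\xi\otimes Q_\xi\Big)G^{-1}\preceq(1+2\gamma)\Lambda G^{-1}.
\]
By~\eqref{Ginv}, $\E_\rho\,g_1^\dagger g_1\preceq c_\gamma\Lambda I$.

\emph{Step 3: the correction.} By~\eqref{tower} again,
\[
\E_\Delta\widetilde g_1=\widetilde X+\frac13\sum_\xi p_\xi^{-1}
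W_\xi(X_\xi^\dagger W_\xi)(e_\xi^{\mathsf T}\otimes I)G^{-1},
\]
while $\Delta W=X+\frac12W(W^\dagger\Delta W)$. Therefore
$\Delta W-\E_\Delta g_1=h(\Delta)$, where $h(\Delta)$ is a linear function of
the seven $r'\times r'$ matrices
\[
W^\dagger\Delta W\qquad\text{and}\qquad
X_\xi^\dagger W_\xi=W^\dagger\Delta(I-\Pi/2)(P_\xi\otimes I)W .
\]
The norm of this linear function is at most $C_\gamma$. These formulas define
$h(\Delta)$ for every matrix $\Delta$. Each entry of the seven matrices has the
form $\Tr(O\Delta)$ with $\|O\|_F\leq1$. So $\E_\Delta h(f_0)=h(\Delta)$ and,
by Lemma~\ref{l:second}, $\E_\rho\|h(f_0)\|_F^2\leq C_{r,\gamma}2^n$.

Put $g=g_1+h(f_0)$. Then $\E_\Delta g=\Delta W$ on $\mathcal T(\Pi)$.
Minkowski's inequality, applied to $gv$ for each unit vector $v$,
proves~\eqref{rec}.

\emph{Step 4: conclusion.} As $c_\gamma>2$, iterating~\eqref{rec} shows that
$\Lambda_n=C_{r,\eta}c_\gamma^n$ is admissible for every $n$. Given $\rho$,
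$W$ and $g$, put $f=gW^\dagger+Wg^\dagger\Pi^\perp$. For
$\Delta\in\mathcal T(\Pi)$ we have
$\E_\Delta f=\Delta\Pi+\Pi\Delta\Pi^\perp=\Delta$. Moreover
$\E_\rho\|f\|_F^2\leq2r\Lambda_n$.

This $f$ depends on $\rho$. But the functions that are unbiased on
$\mathcal T(\Pi)$ form an affine space, the states form a compact convex set,
and $\E_\rho\|f\|_F^2$ is convex in $f$ and linear in $\rho$. By Sion's minimax
theorem, a single $f$ satisfies $\E_\rho\|f\|_F^2\leq3r\Lambda_n$ for all
$\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:fixed}}

We may assume $N\geq2$ and $r\leq d$. Split the sample into two parts of size
at least $N/3$. Compute $\hat\rho$ on the first part, and let $\Pi$ project on
$r$ leading eigenvectors of $\hat\rho$. Take the function $f$ of
Lemma~\ref{l:tangent} for $\Pi$, and let $\bar f$ be its mean over the second
part. The estimator $\check\rho$ is the state closest to $\bar f$, so that
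$\|\check\rho-\rho^0\|_F\leq\|\bar f-\rho^0\|_F$.

By Theorem~\ref{th:upper}, with probability at least $1-\epsilon/2$,
\[
\|\hat\rho-\rho^0\|_F^2\leq\zeta:=129\,r(21/8)^n\log(6d/\epsilon)/N .
\]
On this event, the Eckart--Young theorem gives
$\|\Pi^\perp\hat\rho\|_F^2\leq\zeta$, and so
$\|\Pi^\perp\rho^0\|_F^2\leq4\zeta$. Let $\Pi_0$ project on the range of
$\rho^0$. The hypothesis on the eigenvalues gives
\[
\rho^0\preceq7^{-n/2}N^{1/2}(\rho^0)^2+N^{-1/2}\Pi_0 .
\]
Since $21/8<\sqrt7$, the matrix $R=\Pi^\perp\rho^0\Pi^\perp\succeq0$ satisfies
\[
\Tr R\leq4\zeta7^{-n/2}N^{1/2}+rN^{-1/2}\leq Cr(\epsilon N)^{-1/2}.
\]
Let $\Lambda\geq1$ be the bound in Lemma~\ref{l:tangent}. As
$\rho^0-R\in\mathcal T(\Pi)$, the bias of $f$ is
\[
\|\E_{\rho^0}f-\rho^0\|_F=\|\E_Rf-R\|_F\leq(\sqrt\Lambda+1)\Tr R .
\]
By Chebyshev's inequality,
$\|\bar f-\E_{\rho^0}f\|_F^2\leq6\Lambda/(\epsilon N)$ with conditional
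probability at least $1-\epsilon/2$. Altogether
$\|\bar f-\rho^0\|_F^2\leq Cr^2\Lambda/(\epsilon N)$. \qed

\subsection{Proof of Theorem~\ref{th:pure}}

Put $\zeta=n^2r^32^n\log(2N/\epsilon)/N$. The two bounds to prove are
$Cn^2\zeta$ and $Cn\sqrt\zeta$, so we may assume $\zeta<1$. Split the sample
into $n+1$ batches of size $N_1\geq N/(4n)$. Write $\rho^0=WW^\dagger$, where
$W$ is $d\times r$ and $\|W\|_F=1$.

\emph{A sequence of losses.} For $1\leq k\leq n$, split a record as
$(\xi,\xi')$, where $\xi$ now concerns the first $n-k$ qubits. For a
$d\times r$ matrix $U$, let $\Pi_\xi(U)$ be the projector of $\C^{2^k}$ on the
range of $U_\xi=(e_\xi^\dagger\otimes I)U$. Put
\[
H_k(U)=3^{-(n-k)}\sum_\xi P_\xi\otimes\Pi_\xi(U),\qquad
\ell_k(U)=1-\Tr[\rho^0H_k(U)] .
\]
The matrix $H_k(U)$ is an average of projectors of rank at most $r2^{n-k}$, one
for each setting of the first $n-k$ qubits. Each of them fixes the columns of
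$U$. Hence $0\preceq H_k(U)\preceq I$, $\Tr H_k(U)\leq r2^{n-k}$, and
\begin{equation}\label{loss}
\ell_k(U)=\|(I-H_k(U))^{1/2}(W-U)\|_F^2\leq\|W-U\|_F^2 .
\end{equation}
The function $g_U(\xi,\xi')=\Tr[\Pi_\xi(U)f_0(\xi')]$ has mean $1-\ell_k(U)$,
and $|g_U|\leq r2^k$. Lemma~\ref{l:second}, applied conditionally on $\xi$,
gives $\E g_U^2\leq r2^k$.

\emph{The procedure.} Start with the subspace $S_0=\C^d$. For $k=1,\dots,n$, do
the following.
\begin{itemize}
\item Take an $N^{-1/2}$-net $\Phi_k$ of the matrices $U$ with columns in
$S_{k-1}$ and $\|U\|_F\leq1$, with
$|\Phi_k|\leq(3\sqrt N)^{2r\dim S_{k-1}}$.
\item Let $\hat U_k\in\Phi_k$ maximize the mean of $g_U$ over the batch $k$.
\item Let $S_k$ be spanned by the eigenvectors of $H_k(\hat U_k)$ with
eigenvalue at least $1/(n+1)$.
\end{itemize}
The trace bound gives $\dim S_k\leq(n+1)r2^{n-k}$. With
$L_k=\log(2(n+1)|\Phi_k|/\epsilon)$, it follows that
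\begin{equation}\label{entropy}
r2^kL_k/N_1\leq C\zeta .
\end{equation}
Let $\Pi_{S_k}$ project on $S_k$, and put $\delta_k=\|\Pi_{S_k}^\perp W\|_F^2$.
Then $\delta_0=0$. Since $I-H_k(\hat U_k)\succeq\frac n{n+1}\Pi_{S_k}^\perp$,
\begin{equation}\label{step1}
\delta_k\leq(1+1/n)\,\ell_k(\hat U_k).
\end{equation}
Let $U_k^*\in\Phi_k$ be closest to $\Pi_{S_{k-1}}W$. By~\eqref{loss} and
Pythagoras' theorem,
\begin{equation}\label{step2}
\ell_k(U_k^*)\leq\delta_{k-1}+1/N\leq\delta_{k-1}+C\zeta .
\end{equation}
In what follows, Bernstein's inequality is applied to each batch conditionally
on the previous ones, with total failure probability $\epsilon/(n+1)$ per
batch.

\emph{Proof of (a).} Let $r=1$. The variable $Y=g_W-g_U$ has mean $\ell_k(U)$,
and $|Y|\leq2^{k+1}$. The record $\xi$ has probability
$3^{-(n-k)}\|W_\xi\|^2$, and $\|W_\xi\|^2\Pi_\xi(W)=W_\xi W_\xi^\dagger$. By
Lemma~\ref{l:second},
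\[
\E Y^2\leq2^k\,\E\|\Pi_\xi(W)-\Pi_\xi(U)\|_F^2
\leq2^{k+1}\E\big(1-\Tr[\Pi_\xi(W)\Pi_\xi(U)]\big)=2^{k+1}\ell_k(U).
\]
By Bernstein's inequality and~\eqref{entropy}, for all $U\in\Phi_k$, the
empirical mean of $Y$ differs from $\ell_k(U)$ by at most
\[
C\sqrt{\zeta\ell_k(U)}+C\zeta\leq\frac{\ell_k(U)}{2n+1}+Cn\zeta .
\]
As $\hat U_k$ minimizes this empirical mean,
$\ell_k(\hat U_k)\leq(1+1/n)\ell_k(U_k^*)+Cn\zeta$. With~\eqref{step1}
and~\eqref{step2}, we get
\[
\ell_k(\hat U_k)\leq(1+1/n)\delta_{k-1}+Cn\zeta,\qquad
\delta_k\leq(1+1/n)^2\delta_{k-1}+Cn\zeta .
\]
Hence $\ell_n(\hat U_n)\leq Cn^2\zeta$. Now $H_n(\hat U_n)$ is the projector on
the range of $\hat U_n$. Take it as $\tilde\rho_1$, or take any state if
$\hat U_n=0$. In both cases
$\|\tilde\rho_1-\rho^0\|_F^2\leq2\ell_n(\hat U_n)$. This proves (a), and it
also proves (b) for $r=1$, because $\min(2,Cn^2\zeta)\leq\sqrt{2C}\,n\sqrt\zeta$.

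\emph{Proof of (b).} By Bernstein's inequality and~\eqref{entropy}, the
empirical mean of $g_U$ is within $C\sqrt\zeta$ of $1-\ell_k(U)$ for all
$U\in\Phi_k$. So $\ell_k(\hat U_k)\leq\delta_{k-1}+C\sqrt\zeta$
by~\eqref{step2}. Iterating with~\eqref{step1} gives
$\ell_n(\hat U_n)\leq Cn\sqrt\zeta$. The projector $\Pi=H_n(\hat U_n)$ has rank
at most $r$, and
\[
\|\rho^0-\Pi\rho^0\Pi\|_F^2\leq2\|\Pi^\perp\rho^0\|_F^2
\leq2\Tr(\rho^0\Pi^\perp)\leq Cn\sqrt\zeta .
\]
Let $\bar f_0$ be the mean of $f_0$ over the last batch, and let $\tilde\rho_r$
be the state closest to $\Pi\bar f_0\Pi$. In an orthonormal basis of the range
of $\Pi$, the matrix $\Pi f_0\Pi$ has at most $r^2$ entries. Each has modulus
at most $2^n$ and, by Lemma~\ref{l:second}, second moment at most $2^n$.
Bernstein's inequality for their real and imaginary parts gives
$\|\Pi(\bar f_0-\rho^0)\Pi\|_F^2\leq C\zeta$. Therefore
\[
\|\tilde\rho_r-\rho^0\|_F^2\leq\|\Pi\bar f_0\Pi-\rho^0\|_F^2
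\leq C\zeta+Cn\sqrt\zeta\leq Cn\sqrt\zeta. \qquad\qed
\]

\end{document}
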